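# Fast surgery for quantum LDPC codes with almost-linear overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast surgery measures logical operators of a quantum LDPC code in one round of syndrome extraction. For a general $[[n,k,d]]$ CSS code, the best known gadgets use $\tilde O(n(k+d))$ ancilla qubits even for a single operator, and their meta-checks can be dense. We construct gadgets with $n^{1+o(1)}$ ancilla qubits in which all checks and meta-checks have constant weight. More generally, any $t$-dimensional space of $X$-type or $Z$-type logical operators can be measured with $(n+t(k-t))\,n^{o(1)}$ ancilla qubits. In the worst case this is optimal for gadgets of our kind, up to the subpolynomial factor. Rounds can be run back to back with phenomenological fault distance $d$, and they have a threshold. The construction passes an ordinary surgery gadget through two polynomial encodings.

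## I. Introduction

Quantum LDPC codes store logical qubits compactly, and generalized surgery [6–8] computes on them by measuring logical Pauli operators. To protect the outcome against faulty measurements, surgery is normally repeated for $d$ rounds.

Baspin, Berent and Cohen [1], and independently Cowtan, He, Williamson and Yoder [2], showed that one round suffices when the ancilla system has suitable meta-checks. The price is space. The general construction of Ref. [1] uses $\tilde O(nkd)$ ancilla qubits. Its analysis gives fault distance $d/\omega$, where $\omega$ bounds the check weights, and assumes reliable syndromes before and after each operation.

Baspin [3] recently reduced the cost of measuring $t$ logical operators to $\tilde O(n(k-t+d))$. On a good code this is still quadratic in $n$ for one operator. That work suggests that the contribution of $d$ may be unavoidable, and leaves open whether the meta-checks can be made sparse.

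In this paper we remove the dependence on $d$ and make the meta-checks sparse. Our gadgets have size
$$(n+W)\,2^{O(\sqrt{\log n})},$$
where $W$ is the total number of *logical* qubits on which the measured generators act, counted with multiplicity in a standard basis. One operator, or any family of operators on disjoint sets of logical qubits, therefore costs $n^{1+o(1)}$. The result is asymptotic, and the constants are far too large for practical use.

Section II fixes notation and reviews earlier work. Section III states the main theorem and derives fault tolerance from two expansion inequalities. Section IV constructs gadgets that satisfy them. Section V applies the result to specific code families and compares it with lower bounds.

## II. Preliminaries

### A. Chain complexes and homology

Complexes are finite-dimensional, have distinguished bases, and are defined over fields of characteristic two. We write $Z_i$, $B_i$ and $H_i$ for cycles, boundaries and homology. The coboundary is $\partial^T$, the Hamming weight is $\|\cdot\|$, and $\operatorname{dist}$ is Hamming distance. For basis vectors, $\sigma'\le\sigma$ means that $\sigma'$ is reached from $\sigma$ by repeatedly passing to the support of the boundary.

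Implicit constants depend only on the check weight and qubit degree of the input code. Unless stated otherwise, complexes occupy $O(1)$ degrees. An integer $r=\Theta(\sqrt{\log n})$ is fixed in Section IV B. A matrix is **sparse** if its rows and columns have weight $O(1)$, and **tame** if they have weight $2^{O(r)}$. A complex is sparse or tame if its boundary map is.

The cone of a chain map $\gamma:D\to C$ has $\operatorname{Cone}(\gamma)_i=C_i\oplus D_{i-1}$ and $\partial(c,u)=(\partial c+\gamma u,\partial u)$.

Let $I_m$ be the chain complex of the path with vertices $0,\dots,m$. The *collapse* $F\otimes I_m\to F$ sends vertices to $1$ and edges to $0$, and does not increase weights. The repetition code $R_m$ is the transpose of $I_m$, with vertices in degree $0$ and edges in degree $-1$.

We use the following standard result [19].

**Perturbation lemma.** *Let $(A,\partial_0)$ be a complex with homology $H$. Let $\iota:H\to A$ and $\pi:A\to H$ be chain maps, and let $\eta$ satisfy*
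$$\pi\iota=1,\qquad 1+\iota\pi=\partial_0\eta+\eta\partial_0,\qquad \eta\iota=\pi\eta=\eta^2=0 .$$
*Suppose that $(\partial_0+\tau)^2=0$ and that $\eta\tau$ is nilpotent. Put $\Sigma=\sum_{m\ge0}\tau(\eta\tau)^m$. Then $\iota'=\iota+\eta\Sigma\iota$ and $\pi'=\pi+\pi\Sigma\eta$ are inverse homotopy equivalences between $(H,\pi\Sigma\iota)$ and $(A,\partial_0+\tau)$, and $\pi'\iota'=1$.*

Over a field, such $\pi$ and $\eta$ exist for every choice $\iota$ of cycle representatives.

### B. CSS codes as chain complexes

A CSS code is a complex $C_2\xrightarrow{H_X^T}C_1\xrightarrow{H_Z}C_0$ over $\mathbb F_2$. We discard redundant checks, so $H_2(C)=H_0(C)=0$. The least weights of a nontrivial 1-cycle and 1-cocycle are $d_X(C)$ and $d_Z(C)$, and $d$ is their minimum.

We use a standard-form logical basis [20]. Choose a set $P$ of qubits onto which $B_1(C)$ projects isomorphically. Each logical class then has a unique representative vanishing on $P$. Choose $k$ further qubits $P'$ onto which these representatives project isomorphically. This identifies $H_1(C)$ with $\mathbb F_2^k$.

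Let $\mathcal L\subseteq H_1(C)$ be the $t$-dimensional space to be measured. Its **logical weight** $W$ is the least total weight of a basis of $\mathcal L$ in $\mathbb F_2^k$. Row reduction gives $W\le t(k-t+1)$. Let $V\subseteq Z_1(C)$ be the space of all representatives of classes in $\mathcal L$, so that $B_1(C)\subseteq V$. Measurements of $Z$ type are obtained by transposing $C$.

### C. Generalized surgery

A gadget is a complex $D_2\to D_1\to D_0\to D_{-1}$ with a chain map $\gamma:D\to C$. The merged code $E=\operatorname{Cone}(\gamma)$ has ancilla qubits $D_0$, new $X$-checks $D_1$, new $Z$-checks $D_{-1}$, and meta-checks $D_2$.

**Definition 1.** A gadget is **two-sided** for $\mathcal L$ if the following hold.

- **(G0)** $H_0(D)=0$, and $\gamma$ maps $H_1(D)$ isomorphically onto $\mathcal L$.
- **(G1)** $\operatorname{dist}(\gamma u,V)\le\|\partial u\|$ for all $u\in D_1$.
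- **(G2)** $\operatorname{dist}(c,V^\perp)\le\|\gamma^Tc+\partial^Ty\|$ for all $c\in C_1$ and $y\in D_0$.

Condition (G1) is the relative expansion used in Refs. [1–4], and (G2) is its dual. The long exact sequence of the cone shows that (G0) is equivalent to

- **(H)** $H_2(E)=0$, and $H_1(C)\to H_1(E)$ is onto with kernel $\mathcal L$.

### D. Related work

Refs. [1,3] are the closest work and treat arbitrary CSS LDPC codes. Smaller fast gadgets are known for particular measurements or code families [2,9,10], and the framework has been extended to non-CSS codes [11]. Ref. [2] analyses sequences of operations, with time constant in an amortized sense. Yuan [12] obtains single-shot error correction for any CSS LDPC code by enlarging the code.

Cowtan and Ide [4] connected relative expansion to linear probabilistically checkable proofs of proximity. They measure a subcode with almost-linear space, using $d$ rounds and detectors that need not be sparse. Condition (G2) can be read as adding a zero-knowledge requirement to such a proof. Compare Ref. [13].

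Several of our tools come from earlier work. Low-degree extensions and certificates of vanishing on a grid are standard in proof systems [14]. Products of quantum Reed–Solomon codes with large distance appear in Refs. [15,16], and our encoded blocks are relatives of those codes. Our task is to carry an arbitrary sparse complex, including all its relations, through such an encoding. Thickening and coning come from Refs. [6,17]; see also Ref. [18]. The Appendix adapts them to longer complexes.

## III. Fast surgery

**Theorem 1.** *Let $C$ be an $[[n,k,d]]$ CSS LDPC code, and let $\mathcal L\subseteq H_1(C)$ have dimension $t$ and logical weight $W$. There is a gadget $(D,\gamma)$ with the following properties.*

1. *All boundary maps of $D$ and all components of $\gamma$ are sparse.*
2. *$\sum_i\dim D_i\le(n+W)\,2^{O(\sqrt{\log n})}$.*
3. *Algorithm 1 measures exactly $\mathcal L$ in one round.*
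4. *The merged code has $k-t$ logical qubits and distance at least $d$, and $d_Z(D)\ge d_Z(C)$.*
5. *Any sequence of such measurements, of $X$ and $Z$ type and with no rounds in between, has fault distance at least $d$. It has a constant threshold under minimum-weight decoding.*

*Proof.* Theorem 5 constructs a sparse two-sided gadget of this size. Theorems 2, 3 and 4 give the other claims. ∎

**Algorithm 1 (fast surgery, after Ref. [1]).**

1. Prepare the qubits $D_0$ in $|0\rangle$.
2. Measure the following once each: the $X$-checks of $C$, with outcomes $a$; the deformed $Z$-checks of $C$, with outcomes $b$; and $X(\gamma v)X(\partial v)$ for each basis vector $v\in D_1$, with outcomes $m$.
3. Measure the qubits $D_0$ in the $Z$ basis, with outcomes $o$.
4. Apply $X(\gamma u)$ for any $u$ with $\partial u=o$.
5. For $z\in Z_1(D)$, report $(-1)^{m\cdot z}$ as the value of $X(\gamma z)$.

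The values of the checks $D_{-1}$ are computed from $o$.

### A. Proof of correctness

**Theorem 2.** *For a two-sided gadget, $\gamma Z_1(D)=V$, and Algorithm 1 performs the projective measurement of $\{X(v):v\in V\}$.*

*Proof.* Condition (G0) gives $\gamma Z_1(D)\subseteq V$. If $c$ is orthogonal to $\gamma Z_1(D)$, then $\gamma^Tc=\partial^Ty$ for some $y$, so $c\in V^\perp$ by (G2). This proves equality.

On a code state, $a$ and $b$ are deterministic. The Kraus operator for $(m,o)$ is proportional to
$$\sum_{v:\,\partial v=o}(-1)^{m\cdot v}X(\gamma v).$$
It vanishes unless $o=\partial u$ for some $u$. In that case it is proportional to $X(\gamma u)\Pi_m$, where
$$\Pi_m=\frac1{|Z_1(D)|}\sum_{z\in Z_1(D)}(-1)^{m\cdot z}X(\gamma z)$$
projects onto the reported eigenspace. Step 4 removes $X(\gamma u)$. ∎

### B. Proof of distance

**Theorem 3.** *For a two-sided gadget, $E$ has $k-t$ logical qubits, $d_X(E)\ge d_X(C)$, $d_Z(E)\ge d_Z(C)$, and $d_Z(D)\ge d_Z(C)$.*

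*Proof.* The number of logical qubits follows from (H).

Let $(c,x)$ be a nontrivial cycle of $E$. By (G0), $x=\partial u$. By (G1), some $v\in V$ has $\|\gamma u+v\|\le\|x\|$. Then $c+\gamma u+v$ is a cycle of $C$ homologous in $E$ to $(c,x)$. It is therefore nontrivial, and its weight is at most $\|c\|+\|x\|$.

By (H), a nontrivial cocycle of $E$ restricts to a nontrivial cocycle of $C$. This gives the second inequality.

By (G0), a nontrivial cocycle of $D$ has the form $\gamma^Tc+\partial^Ty$, where $c$ is a cocycle outside $V^\perp$. Every element of $c+V^\perp$ is a nontrivial cocycle of $C$, so (G2) gives the last inequality. ∎

### C. Proof of fault-tolerance

We use phenomenological noise. A fault is an $X$ or $Z$ error on a qubit before or after step 2, or a flipped outcome.

Step 4 can be tracked in software. A round then has incoming syndrome $(a,b)$ and outgoing syndrome $(a,b+\gamma o)$. The **detectors** are the bits of $\partial^Tm+\gamma^Ta$, the bits of $\partial o$, and the comparisons of each incoming syndrome with the preceding outgoing one. For a sparse gadget, each fault flips $O(1)$ detectors and each detector is flipped by $O(1)$ faults.

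For the analysis we apply step 4 physically. All detectors are then silent exactly when every round reports $a=b=0$, $\partial^Tm=0$ and $\partial o=0$.

**Lemma 1.** *Suppose that $X(p_X)Z(p_Z)|\Psi\rangle$ enters step 2, with $|\Psi\rangle$ a code state, and that the detectors are silent. Let $x$ be the sum of the ancilla $X$ errors and the flips of $o$. Let $e$ be the flips of $m$. Then*
$$x=\partial u,\qquad e=\gamma^Tc+\partial^Ty,\qquad H_Xc=H_Xp_Z$$
*for some $u,c,y$. For any $\xi\in\gamma u+V$ and $\zeta\in c+V^\perp$, the output before further data errors is proportional to*
$$X(p_X+\xi)\,Z(\zeta)\,\Pi_m\,Z(p_Z+\zeta)\,|\Psi\rangle .\tag{1}$$
*One can choose $\|\xi\|\le\|x\|$ and $\|\zeta\|\le\|e\|$.*

*Proof.* Ancilla $Z$ errors have no effect, and ancilla $X$ errors only shift $b$ and $o$. Since $\partial x=0$ and $H_0(D)=0$, we have $x=\partial u$. The correction is therefore wrong by $X(\gamma u)$. After the projection, elements of $V$ act as signs.

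The true $X$-check outcomes $(H_Xp_Z,m+e)$ respect every relation among the checks, so they form a coboundary of $E$. The reported outcomes $(0,m)$ form a cocycle, hence a coboundary by (H). The difference is thus $(H_Xc,\gamma^Tc+\partial^Ty)$ for some $c,y$.

It follows that $e\cdot z=\zeta\cdot\gamma z$ for all $z\in Z_1(D)$. The true projector is therefore $\Pi_{m+e}=Z(\zeta)\Pi_mZ(\zeta)$. The weight bounds are (G1) and (G2). ∎

**Theorem 4.** *Fix a sequence of $X$-type and $Z$-type rounds using sparse two-sided gadgets. Start from a code state, and assess the output after one final perfect syndrome measurement.*

1. *If fewer than $d$ faults occur and no detector fires, the sequence acts as the ideal one with the reported outcomes.*
2. *Suppose there are $Q$ fault locations, and any $s$ of them are all faulty with probability at most $p^s$. There is a constant $p_0>0$ such that, for $p<p_0$, minimum-weight decoding fails with probability $O(Q)(p/p_0)^{d/2}$.*

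*Proof.* We show inductively that the state is $X(p_X)Z(p_Z)$ applied to the ideal state. Here $p_X$ and $p_Z$ accumulate the data faults and the vectors $\xi$ of earlier rounds of the appropriate type.

In an $X$-type round, $p_Z+\zeta$ has zero syndrome by Lemma 1. Its weight is at most the total number of faults, so it is a stabilizer. Expression (1) becomes $X(p_X+\xi)Z(p_Z)\Pi_m|\Psi\rangle$, as required. Rounds of $Z$ type are symmetric. At the end, $p_X$ and $p_Z$ have zero syndrome and weight below $d$, so they are stabilizers. This proves the first claim.

The conditions used here are linear: certain vectors must be stabilizers, and the choices of $\xi,\zeta$ for different fault sets can be added. Any sum of undetected fault sets, each of size below $d$, is therefore harmless too.

We now use the cluster argument of Refs. [21,22]. Join two locations if they share a detector, which gives a graph of bounded degree $\Delta$. The sum of the actual and decoded faults splits into undetected connected components. By minimality, at least half of each component is actually faulty. Failure requires a component of size $s\ge d$, and so has probability at most $Q\sum_{s\ge d}(\mathrm e\Delta)^s2^sp^{s/2}$. ∎

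A round can also be decoded on its own, in the adversarial single-shot sense of Ref. [23].

**Proposition 1.** *Suppose a round of $X$ type has $f$ faults and $\|p_Z\|+2f<d/2$, where $p_Z$ is the incoming $Z$ error. Then its own outcomes suffice to obtain the correct logical result and to reduce the $Z$ error to weight at most $2f$. The $X$ error grows in weight by at most $2f$.*

*Proof.* Replace $o$ by a nearest element of $\operatorname{im}\partial$, and $m$ by a nearest element $\hat m$ of $\operatorname{im}\gamma^T+\operatorname{im}\partial^T$. The true outcomes lie in these spaces, so this at most doubles the errors $x$ and $e$. As in Lemma 1, we obtain (1) with $\hat m$ in place of $m$, $\|\xi\|\le2\|x\|$ and $\|\zeta\|\le2\|e\|$.

Because $B_1(C)\subseteq V$, the vector $\hat m$ determines the exact syndrome of $p_Z+\zeta$. Minimum-weight decoding finds an equivalent error $\hat p$. Apply $Z(\hat p)$ and report $\hat m+\gamma^T\hat p$. ∎

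Alternating $X$-type and $Z$-type rounds thus tolerate fewer than $d/12$ faults per round indefinitely, with no perfect syndrome measurement. One takes $\mathcal L=0$ when there is nothing to measure.

## IV. Constructing homomorphic complexes

**Theorem 5.** *Every $\mathcal L$ has a sparse two-sided gadget of total dimension $(n+W)2^{O(r)}$.*

We first show that tame maps and inequalities with a loss of $2^{O(r)}$ are enough. We then obtain such inequalities for a coarse weight, in which touching a large region of the complex costs its full size. Finally, two polynomial encodings turn the coarse weight into Hamming weight.

### A. Expansion boosting with the repetition code

**Definition 2.** A chain map $\psi:C\to E$ is **robust** if it satisfies (H) and, for some $\rho=2^{O(r)}$,

- **(X)** $\operatorname{dist}(c,V)\le\rho\,(\|\psi c+\partial u\|+\|\partial c\|)$ for all $c\in C_1$ and $u\in E_2$;
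- **(Z)** $\operatorname{dist}(\psi^Ty,V^\perp)\le\rho\,\|\partial^Ty\|$ for all $y\in E_1$.

**Lemma 2.** *Let $\psi:C\to E$, $\psi':C\to E'$ and $f:E\to E'$ be chain maps. Suppose $f\psi+\psi'=\partial\eta+\eta\partial$, with $f$ and $\eta$ tame. Then (Z) for $\psi$ implies (Z) for $\psi'$, and (X) for $\psi'$ implies (X) for $\psi$.*

*Proof.* We have
$$\psi'^Ty=\psi^Tf^Ty+\eta^T\partial^Ty+\partial^T\eta^Ty,$$
and the last term lies in $V^\perp$. This gives the first claim. The second follows from
$$\psi'c+\partial(\eta c+fu)=f(\psi c+\partial u)+\eta\partial c.\qquad∎$$

**Lemma 3.** *If $E$ and $\psi:C\to E$ are sparse and $\psi$ is robust, there is a sparse two-sided gadget of dimension $2^{O(r)}(n+\dim E)$.*

*Proof.* *Step 1.* Let $F_i=C_i\oplus E_{i+1}$, with $\partial(c,u)=(\partial c,\psi c+\partial u)$. Put $D'=F\otimes R_m$ with $m=\lceil\rho\rceil$, and let $\gamma'$ take the $C$-component at vertex $0$.

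A 1-chain $u$ of $D'$ consists of $u_0,\dots,u_m\in F_1$ and $s_1,\dots,s_m\in F_2$. Projection to $C$ does not increase weights and sends boundaries into $V$. Hence (X) gives
$$\operatorname{dist}(\gamma'u,V)\le\sum_{i=1}^m\|u_{i-1}+u_i+\partial s_i\|+\rho\min_i\|\partial u_i\|\le\|\partial u\|.$$
So $D'$ satisfies (G1).

Let $E'=\operatorname{Cone}(\gamma')$, and let $\mathbf 1$ be the sum of the vertices of $R_m$. The tame map $E\to E'$ given by $u\mapsto(0,u)\otimes\mathbf 1$ is a quasi-isomorphism. Indeed, $F\to F\otimes R_m$ is one, and $\operatorname{Cone}(F\to C)/E$ is the cone of the identity of $C$. The composition of this map with $\psi$ is homotopic to the inclusion of $C$, through $c\mapsto(c,0)\otimes\mathbf 1$. That inclusion therefore satisfies (H), and satisfies (Z) with some $\rho'=2^{O(r)}$.

*Step 2.* Put $E''=E'\otimes I_{m'}$ with $m'=\lceil\rho'\rceil$, and identify $C$ with $C\otimes0$. Then $E''=\operatorname{Cone}(\gamma)$, where $D_i=E''_{i+1}/C_{i+1}$. Condition (H) still holds.

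Condition (G1) for $D'$ says that every boundary $(c,x)\in C_1\oplus D'_0$ has $\operatorname{dist}(c,V)\le\|x\|$. The collapse $E''\to E'$ fixes $C$ and does not increase weights, so the same holds for $D$.

A 1-cochain of $E''$ consists of $y_0,\dots,y_{m'}\in E'_1$ and $s_1,\dots,s_{m'}\in E'_0$. By (Z),
$$\operatorname{dist}(y_0|_C,V^\perp)\le\sum_{i=1}^{m'}\|y_{i-1}+y_i+\partial^Ts_i\|+\rho'\min_{i\ge1}\|\partial^Ty_i\|.$$
The right side is at most the weight of the coboundary outside $E'\otimes0$. This proves (G2). Finally, discard the degrees of $D$ outside $[-1,2]$. ∎

### B. Laying out a slow gadget

**Lemma 4.** *There is a sparse complex $L_1\to L_0$ of dimension $O(n+W)$, with a sparse chain map to $C$, that satisfies (G0).*

*Proof.* Let $\Gamma$ be a generator matrix of $\mathcal L\subseteq\mathbb F_2^k$ with $W$ nonzero entries. Take variables $c\in\mathbb F_2^{[n]\setminus P}$ and $\alpha\in\mathbb F_2^t$, with equations $H_Zc=0$ and $c|_{P'}=\Gamma^T\alpha$. Make the second family sparse using $O(k+W)$ copies and partial sums. Each new variable comes with one defining equation.

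Let $L_1$ be the variables and $L_0$ the equations. The chain map retains $c$ and the equations $C_0$. It maps the solution space isomorphically onto $\mathcal L$. Also $\dim L_1-\dim L_0=t$, so $H_0(L)=0$. ∎

Let $K=\operatorname{Cone}(L\to C)$ and $N=\dim K$. Then $C_1\cap B_1(K)=V$.

**Parameters.** Let $\mathrm{Cyc}_j$ be the $j$th cyclotomic polynomial. For a prime dividing $\mathrm{Cyc}_j(2)$, either $2$ has order exactly $j$ modulo that prime, or the prime divides $j$ and divides $\mathrm{Cyc}_j(2)$ only once [24]. The integers
$$h_j=\mathrm{Cyc}_j(2)/\gcd(j,\mathrm{Cyc}_j(2))$$
are therefore pairwise coprime, and $h_j$ divides $2^j-1$. The product formula for $\mathrm{Cyc}_j$ gives $h_j\ge2^{\varphi(j)}/(4j)$, where $\varphi$ is Euler's function. Hence $M_\ell=h_1\cdots h_\ell=2^{\Theta(\ell^2)}$.

Let $r$ be the least integer, above a sufficiently large constant, with $M:=M_r\ge N$. Then $r=\Theta(\sqrt{\log n})$ and $M\le2^{O(r)}N$.

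Let $\mathbb F=\mathbb F_{2^\mu}$, where $\mu=2\operatorname{lcm}(1,\dots,r)=2^{O(r)}$. This field contains the $M$th roots of unity and more than $2^{\mu/2}$ nonzero $M$th powers. Until the final step we work over $\mathbb F$, extending scalars in $C$, $K$ and $V$.

**Blocks.** On $\mathcal U_j=\mathbb F^{h_j}$, let $\mathsf x_j(y)$ be the cyclic shift whose wrap-around entry is $y$. Thus $\mathsf x_j(y)^{h_j}=y$. If $y$ is a nonzero $h_j$th power, this matrix has $h_j$ distinct eigenvalues in $\mathbb F$.

A *block* is a copy of $\mathcal U=\bigotimes_{j=1}^r\mathcal U_j$ with a degree, a *level* $\ell\in\{0,\dots,r\}$, and a *type* $\lambda\in(\mathbb F^\times)^r$. Axes $j\le\ell$ are *active*, and we require $\lambda_j=1$ on the other axes. Two blocks *agree* on axis $j$ if they have the same $\lambda_j$ and the axis is active in both or in neither.

A map between blocks is *local* if it is a linear combination of tensor products, each with all but $O(1)$ factors *plain*. A factor is plain if the blocks agree on that axis and the factor is a power of $\mathsf x_j(\lambda_j)$. Products of $O(1)$ local maps are local.

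**Definition 3.** A **block complex** is a direct sum of $2^{O(r)}$ blocks whose boundary map has local components, and whose level-0 blocks form a subcomplex.

Diagonalizing the inactive shifts splits the blocks into *regions* $(\ell,p_{>\ell})$, labelled by a level and the eigenvalues on the inactive axes. Such a region is assigned size $M_\ell$. The **coarse weight** $\|v\|_{\rm c}$ of a chain or cochain is the total size of the regions in which it is nonzero.

A local map changes the level by $O(1)$ and changes $O(1)$ of these eigenvalues. It therefore links each region to $2^{O(r)}$ others, whose sizes differ from its own by factors $2^{O(r)}$. Local maps and their transposes thus increase coarse weight by at most a factor $2^{O(r)}$.

We call $\psi$ **coarsely robust** if Definition 2 holds with the coarse weight on its target.

**Lemma 5.** *There is a block complex $G$ with all types equal to $1$, and a coarsely robust chain map $\psi:C\to G$ into level $0$. The map $\psi$ is tame in the eigenbasis of the shifts.*

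*Proof.* Form the cylinder $K^+=(C\otimes I_r)\cup(K\otimes r)$. Give level $\ell$ to the basis vectors over vertex $\ell$ or edge $[\ell-1,\ell]$. Each basis vector is comparable with at most $w=O(1)$ basis vectors.

*Step 1: subdivision.* A *position* is a tuple $p$ with $p_j^{h_j}=1$. Give each basis vector $\sigma$ an independent uniform position $p(\sigma)$. Let $\Delta_j(\sigma)$ be the full simplex on $\{p_j(\sigma'):\sigma'\ge\sigma\}$, and let $\Delta(\sigma)$ be the tensor product of their chain complexes. It has dimension at most $2^{wr}$ and the homology of a point.

These complexes grow as $\sigma$ decreases, so
$$\tilde K=\bigoplus_\sigma\sigma\otimes\Delta(\sigma)$$
is a complex under the tensor-product boundary. Filtering by the degree of $\sigma$ shows that the augmentation $\varepsilon:\tilde K\to K^+$ is a surjective quasi-isomorphism. The same holds over each set $\{\sigma'\le\sigma\}$. Lifting one degree at a time gives a chain map $f$ with $\varepsilon f=1$ and with $f\sigma$ lying over $\{\sigma'\le\sigma\}$. Both $f$ and $\varepsilon$ are tame.

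Order the roots of unity. Give $\sigma\otimes F_1\otimes\dots\otimes F_r$ the level of $\sigma$ and the position $(\min F_j)_j$. Each entry of the boundary changes the level by at most one and changes at most one coordinate.

*Step 2: balancing.* A fixed position is a vertex of $\Delta(\sigma)$ with probability at most $w^r/M$. Split the $\sigma$ into $w^2$ classes within which the sets $\{\sigma'\ge\sigma\}$ are disjoint. Within a class these events are independent, and their expected number is $O(rw^r)$. A Chernoff bound and a union bound over the $M\le2^{r^2}$ positions give a choice with $2^{O(r)}$ basis vectors at every position.

Discard degrees above $3$. For $i=0,1,2$ in turn, add pairs of vectors joined by the identity in degrees $(i+1,i)$. Then add isolated vectors in degree $3$. Choose these additions so that the number of vectors of each degree and level is independent of position. Homology in degrees at most $2$ is unchanged, and we extend $\varepsilon$ by zero.

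Group the vectors into blocks, identifying positions with the eigenbasis of the $\mathsf x_j(1)$. Diagonal matrices are polynomials in these shifts, so we obtain a block complex $G$. Let $\psi=f|_{C\otimes0}$. It satisfies (H) because $C\to K$ does.

*Step 3: robustness.* A vector touching level $r$ has coarse weight at least $M\ge n$, in which case the required inequalities are trivial. We may also use $\|v\|\le2^{O(r)}\|v\|_{\rm c}$.

Suppose $x=\psi c+\partial u$ avoids level $r$. Apply $\varepsilon$ and collapse $K^+$ onto $K$. The image $x'$ lies in $C_1$ and has $\|x'\|\le\|x\|$. Moreover $c+x'\in C_1\cap B_1(K)=V$. This proves (X).

Suppose $\partial^Ty$ avoids level $r$, and put $y'=f^Ty$. Then $y'$ restricts to a cocycle on $K\otimes r$, so its restriction to $C_1\otimes r$ lies in $V^\perp$. Sum $\partial^Ty'$ over the edges of the cylinder. This shows that the restrictions of $y'$ to the two ends differ by a coboundary and a vector of weight at most $\|\partial^Ty'\|\le2^{O(r)}\|\partial^Ty\|$. This proves (Z). ∎

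### C. Deforming a block complex

We now change the types of a block complex while preserving coarse robustness. We let the types depend on variables $z_1,\dots,z_r$, and record the resulting polynomials by their values on a grid.

**Polynomials.** Consider the Koszul complex $\mathbb F[z_1,\dots,z_r]\otimes\Lambda[\theta_1,\dots,\theta_r]$. Each $\theta_j$ has degree one, and the boundary is the derivation $\partial_0\theta_j=z_j-1$.

Let $\mathcal A_q$ be spanned by the monomials that contain at most $q$ of the $\theta_j$ and have degree at most $q$ in each pair $(z_j,\theta_j)$. Then $\mathcal A_q\mathcal A_{q'}\subseteq\mathcal A_{q+q'}$. In the variables $z_j-1$, the Koszul complex splits by multidegree, and every nonzero multidegree is acyclic. Hence $H_0(\mathcal A_q)=\mathbb F$, by evaluation at $z=1$, and $H_i(\mathcal A_q)=0$ for $0<i<q$.

**Tables.** Let $S\subset\mathbb F^\times$ have constant size greater than $q$. For one variable, put $\mathcal O=\mathbb F^S\otimes\Lambda[\theta]$. Let $\mathcal O_q\subseteq\mathcal O$ be spanned by the evaluations of the monomials of degree at most $q$ in $(z,\theta)$.

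Take the total complex of $\mathcal O\to\mathcal O/\mathcal O_q$, with the quotient shifted down one degree, and tensor over the $r$ axes. Let $\mathcal T_q$ be obtained by keeping the summands with at most $q$ factors $\theta_j$ and at most $B$ quotient factors, where $B$ is a constant. The first restriction takes a subcomplex and the second takes a quotient. The dimension of $\mathcal T_q$ is $2^{O(r)}$.

Without the second restriction, the inclusion of $\mathcal A_q$ is a quasi-isomorphism, since it is one for each fixed monomial in the $\theta_j$. The second restriction removes only degrees below $q-B$. Therefore
$$H_i(\mathcal T_q)=\begin{cases}\mathbb F\cdot[1]&i=0,\\0&i\ne0,\end{cases}\qquad\text{for } q-B<i<q.\tag{2}$$

Each $f\in\mathcal A_{q'}$ acts by multiplication as a map $\mathcal T_q\to\mathcal T_{q+q'}$. This action is associative, and $\partial_0f+f\partial_0$ is the action of the Koszul boundary of $f$.

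As a basis of $\mathcal T_q$ we use tensor products of point masses and their multiples by $\theta_j$. In each quotient factor we use the images of a suitable subset of these. Every basis vector thus has a label $s\in S^r$.

**Lifting the boundary.** Let $G$ be a block complex in degrees $[-b,b]$. In each block, replace $\mathsf x_j(\lambda_j)$ by $\mathsf x_j(\lambda_jz_j)$ on the active axes.

For each pair of blocks, choose a basis of the matrices on axis $j$ as follows. If the blocks agree there, take the first $h_j$ powers of the shift, together with the matrix units outside the first column. Otherwise take all matrix units. This is a basis over $\mathbb F[z_j]$ and specializes to a basis at $z_j=1$. The changes of basis to and from matrix units have degree at most one. A map is local exactly when its expansion in the tensor basis has $O(1)$ non-plain factors in every term.

Expand $\partial_G$ in the specialized tensor basis, and lift it with the same coefficients to a local map $\tau_1$. We construct local maps $\tau_m$, with entries in $\mathcal A_{O(1)}$ of $\theta$-degree $m-1$, that lower the degree in $G$ by $m$ and satisfy
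$$\partial_0(\tau_m)=\sum_{i=1}^{m-1}\tau_i\tau_{m-i}.\tag{3}$$

For $m=2$, the right side vanishes at $z=1$ because $\partial_G^2=0$. For $m>2$, it is a Koszul cycle, because each triple product occurs twice in its boundary. In either case we solve (3) coefficient by coefficient in the tensor basis, taking zero where the coefficient is zero. This preserves locality.

The process stops at $m=2b$, so all the entries lie in $\mathcal A_\kappa$ for a constant $\kappa$. On level-0 blocks, $\tau_1=\partial_G$ and the other $\tau_m$ vanish.

Put $\tau=\sum_m\tau_m$ and define
$$G^{[q]}=\bigoplus_iG_i\otimes\mathcal T_{q-\kappa i},\qquad\partial=\partial_0+\tau,$$
where the entries of $\tau_m$ act as elements of $\mathcal A_{\kappa m}$. Equation (3) gives $\partial^2=0$. We choose constants with
$$q\ge\kappa b+2b+3,\qquad B\ge q+\kappa b+2b+3,\qquad|S|>q+\kappa b.$$
The same $\tau$, $B$ and $S$ can serve any bounded range of such $q$.

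**Lemma 6.** *The complex $G^{[q]}$ is a block complex. A block of $G$ of type $\lambda$ gives blocks of the same level, with types in $\lambda_jS$ on the active axes. If $\psi:C\to G$ is coarsely robust and maps into level $0$, the same is true of $\psi_qc=\psi c\otimes1$.*

*Proof.* A block of $G$ and a basis vector of $\mathcal T$ with label $s$ define a new block. Give it type $\lambda_js_j$ on the active axes.

The map $\partial_0$ acts as the identity on $\mathcal U$ and changes $s$ on at most one axis. Outside the at most $B$ quotient axes, multiplication preserves $s_j$, and a plain factor of $\tau$ acts as a power of the new shift. Thus $\partial$ is local. The form of $\tau$ on level $0$ shows that level $0$ is a subcomplex and that $\psi_q$ is a chain map.

Apply the perturbation lemma with maps $\iota,\pi,\eta$ that act only on the factors $\mathcal T$, choosing $\iota[1]=1$. The map $\eta\tau$ lowers the degree in $G$, so the series $\Sigma$ has $O(1)$ terms.

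By (2), the homology of $\partial_0$ is a copy of $G$ together with terms in degrees $|i|\ge b+3$. The copy of $G$ is therefore a direct summand of the transferred complex. Its boundary lowers the degree in $G$ by exactly one, so it equals $\pi\tau_1\iota=\partial_G$.

We obtain chain maps $\iota':G\to G^{[q]}$ and $\pi':G^{[q]}\to G$, with $\pi'\iota'=1$, that induce isomorphisms on homology in degrees $[-b,b]$. On level $0$ we have $\eta\tau\iota=\eta\iota\partial_G=0$. Hence $\iota'\psi=\psi_q$ and $\pi'\psi_q=\psi$, which gives (H).

Both maps are sums of $O(1)$-fold products of $\tau$ and maps that preserve regions. They and their transposes therefore increase coarse weight by at most $2^{O(r)}$. The proof of Lemma 2, with zero homotopy, transfers (Z) along $\iota'$ and (X) along $\pi'$. ∎

### D. Constructing $D_\bullet$

Let $g$ generate $\mathbb F^\times$, and let $S_0,S_1$ be sufficiently large constant-size sets of nonzero $M$th powers. Starting from Lemma 5, deform twice.

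**First deformation.** Use $S=gS_0$, and call the result $G'$. On an active axis, the type $\lambda_j$ has order $h_j$ modulo $h_j$th powers. By Kummer theory, $x_j^{h_j}-\lambda_j$ is irreducible. The degrees $h_j$ are pairwise coprime, so for each block of level $\ell$,
$$\mathbb F[x_1,\dots,x_\ell]\big/(x_j^{h_j}-\lambda_j)_{j\le\ell}\quad\text{is a field of degree }M_\ell .\tag{4}$$

**Second deformation.** Deform $G'$ using $S=g^{-1}S_1$, and call the results $E^{[q]}$. All types are now $M$th powers, so every shift is diagonalizable. Give each block its eigenbasis.

Each basis vector has a *position*, its tuple of eigenvalues. Positions lie in a grid $\Omega=\prod_j\Omega_j$ with $|\Omega_j|=O(h_j)$. A local map changes $O(1)$ coordinates, and each position carries $2^{O(r)}$ basis vectors. Hence $E^{[q]}$ and $\psi_q$ are tame, and $\dim E^{[q]}=2^{O(r)}N$.

The next lemma uses (4) to show that a vector of small Hamming weight can be moved into a small set of regions.

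**Lemma 7.** *There is a constant $q_0$ with the following property. For every set $T$ of basis vectors of $E^{[q]}$ or $E^{[q+q_0]}$, there is a chain map $\Psi:E^{[q]}\to E^{[q+q_0]}$ with $\Psi\psi_q=\psi_{q+q_0}$ such that*
$$\|\Psi v\|_{\rm c}\le2^{O(r)}|T|\qquad\text{or, respectively,}\qquad\|\Psi^Tv\|_{\rm c}\le2^{O(r)}|T|$$
*for every $v$ supported on $T$.*

*Proof.* Let $T^+\subseteq\Omega$ consist of the points within a sufficiently large constant Hamming distance of the positions of $T$. Then $|T^+|\le2^{O(r)}|T|$.

Call a region $(\ell,p_{>\ell})$ *crowded* if at least $M_\ell$ points of $T^+$ have these last coordinates. The crowded regions have total size at most $(r+1)|T^+|$.

*Step 1: a cleaning polynomial.* Fix an uncrowded region with $\ell\ge1$, and a block of $G'$ of level $\ell$. By counting dimensions, some nonzero polynomial in $x_1,\dots,x_\ell$, of degree below $h_j$ in each $x_j$, vanishes at the points of $T^+$ belonging to this region.

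This polynomial is a nonzero element of the field (4). Multiplying it by its reduced inverse gives a polynomial $e$ that vanishes at the same points and satisfies
$$e=1+\sum_{j\le\ell}(x_j^{h_j}-\lambda_j)\,u_j .$$
Both $e$ and the $u_j$ can be taken to have degree below $2h_i$ in each $x_i$.

Substitute $x_j=\mathsf x_j(\lambda_jz_j)$. Then $x_j^{h_j}-\lambda_j=\lambda_j(z_j-1)$, so $\chi=\sum_j\lambda_ju_j\theta_j$ has Koszul boundary $e-1$. The entries of $e$ and $\chi$ lie in $\mathcal A_3$.

In crowded regions and at level $0$, put $e=1$ and $\chi=0$. Together these choices define maps $e,\chi:E^{[q]}\to E^{[q+3]}$. They are local with a constant independent of $T$, because projectors on the inactive axes are polynomials in the shifts.

In an uncrowded region, $e$ annihilates every basis vector whose position $p$ lies in $T^+$. At positive level, that vector is the image of a table entry on which $e$ acts by the scalar $e(p)=0$. At level $0$ there are no such vectors.

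*Step 2: iteration.* Let $\nu:E^{[q]}\to E^{[q+3]}$ be multiplication by $1$, and define the chain map
$$\Phi=\nu+\partial\chi+\chi\partial=e+(\tau\chi+\chi\tau).$$
It equals $\nu$ on level $0$. Let $b'$ be the number of degrees spanned by $G'$. Put $q_0=3b'$, and let $\Psi$ be the composite of $b'$ successive maps $\Phi$. Then $\Psi\psi_q=\psi_{q+q_0}$.

The term $\tau\chi+\chi\tau$ strictly lowers the degree in $G'$. Every nonzero word in the expansion of $\Psi$ therefore contains a factor $e$.

Consider a path of nonzero matrix entries through such a word, with either endpoint in $T$. It consists of $O(1)$ local steps, so all its positions lie in $T^+$. By Step 1, the factor $e$ must act in a crowded region. The other endpoint is thus within $O(1)$ local steps of a crowded region. The regions reachable in this way have total size $2^{O(r)}(r+1)|T^+|=2^{O(r)}|T|$. ∎

**Proof of Theorem 5.** Choose $q$ and the constants of the second deformation so that Lemma 6 applies to $q-q_0$, $q$ and $q+q_0$. We first show that $\psi_q$ is robust for Hamming weight.

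Given $x=\psi_qc+\partial u$, apply Lemma 7 to its support. Then $\Psi x=\psi_{q+q_0}c+\partial\Psi u$ has coarse weight at most $2^{O(r)}\|x\|$. Coarse robustness of $\psi_{q+q_0}$ gives (X).

Given a cochain $y$, apply Lemma 7 to the support of $\partial^Ty$, with $\Psi:E^{[q-q_0]}\to E^{[q]}$. Then $\psi_{q-q_0}^T\Psi^Ty=\psi_q^Ty$, and $\partial^T\Psi^Ty$ has coarse weight at most $2^{O(r)}\|\partial^Ty\|$. Coarse robustness of $\psi_{q-q_0}$ gives (Z).

Next we return to $\mathbb F_2$. Expand in a self-dual basis of $\mathbb F$, which exists in characteristic two [25] and respects transposes. Weights change by at most $\mu=2^{O(r)}$. We obtain a tame robust map $C^{\oplus\mu}\to E^{[q]}$ for the space $V^{\oplus\mu}$.

To remove the extra copies, let $L'\to C$ come from Lemma 4 for a complement of $\mathcal L$ spanned by standard basis vectors. Let $E$ be the cone of
$$L'^{\oplus(\mu-1)}\longrightarrow C^{\oplus(\mu-1)}\longrightarrow E^{[q]},$$
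using the last $\mu-1$ copies. Let $\psi:C\to E$ come from the first copy. We check that $\psi$ is robust.

- The homology of the attached complexes maps isomorphically onto the last $\mu-1$ copies of $H_1(C)/\mathcal L$. The long exact sequence gives (H).
- Restricting cochains to $E^{[q]}$ gives (Z).
- A chain in $E_2$ has a component $l\in L_1'^{\oplus(\mu-1)}$, whose image $c'\in C_1^{\oplus(\mu-1)}$ satisfies $\|\partial c'\|=O(\|\partial l\|)$. Applying (X) for $E^{[q]}$ to $(c,c')$ gives (X) for $\psi$.

Lemma 8 of the Appendix replaces $E$ and $\psi$ by sparse ones, at a cost of $2^{O(r)}$ in dimension. Lemma 2, applied to that equivalence and its inverse, preserves robustness. Lemma 3 then gives the gadget. ∎

## V. Case study

The table compares ancilla counts for one-round surgery. The constant-rate rows cover good codes [26] and hypergraph products with $d=\Theta(\sqrt n)$ [27].

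| Code | Measurement | Ref. [3] | Theorem 1 |
|---|---|---|---|
| Constant rate | One operator | $\tilde O(n^2)$ | $n^{1+o(1)}$ |
| Constant rate | $k/2$ disjoint two-qubit products in the standard basis | $\tilde O(n^2)$ | $n^{1+o(1)}$ |
| $k,d=\Theta(\sqrt n)$ | Any subspace | $\tilde O(n^{3/2})$ | $n^{1+o(1)}$ |
| Constant rate | Worst subspace with $t=k/2$ | $\tilde O(n^2)$ | $n^{2+o(1)}$ |

Since $n+W=O(n(k-t+1))$, our bound never exceeds that of Ref. [3] by more than the factor $2^{O(\sqrt{\log n})}$. When the two are comparable, as in the last row, the improvement is the sparsity of the meta-checks. On good codes we also reduce the spacetime volume for measuring $\Omega(k)$ individual standard-basis logical qubits from $n^{2+o(1)}$ [4] to $n^{1+o(1)}$.

Both terms of our bound are needed. The second part of the next proposition is the counting argument of Ref. [5].

**Proposition 2.** *Let $Q=\dim D_0+\dim D_1$, and fix a constant bound on the sparsity of the gadgets.*

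1. *If every qubit lies in an $X$-check, every two-sided gadget has $Q=\Omega(n)$.*
2. *For each $t$, some $t$-dimensional $\mathcal L$ requires $Q=\Omega(t(k-t)/\log n)$ for any gadget.*

*Proof.* By Theorem 2, the image of $\gamma_1$ contains $V$ and so touches every qubit. This gives the first claim.

The maps $\partial_1^D$ and $\gamma_1$ determine $\mathcal L$. There are $2^{O(Q\log(Q+n))}$ sparse choices of size at most $Q$, while there are at least $2^{t(k-t)}$ subspaces of dimension $t$. ∎

For such codes, the worst-case size of a sparse two-sided gadget measuring $t$ operators is therefore $(n+t(k-t))\,n^{\pm o(1)}$.

## VI. Conclusion

We have shown that fast surgery on any CSS LDPC code is possible with size almost linear in the block length plus the logical weight of the measurement. All detectors are sparse, the fault distance is $d$, and no extra rounds are needed between operations. This answers the question about sparse meta-checks raised in Ref. [3].

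Several questions remain. We do not know whether the factor $2^{O(\sqrt{\log n})}$ can be made polylogarithmic. Our guarantees use minimum-weight decoding and phenomenological noise, and we give no efficient decoder. We also treat only measurements of pure $X$ or $Z$ type. The symplectic framework of Ref. [11] is a natural setting in which to attempt mixed measurements.

## Appendix: Weight reduction by coning

We work over $\mathbb F_2$. A *tame equivalence* is a homotopy equivalence whose map, inverse and homotopies are tame. Equivalently, it is a tame chain map whose cone has a tame contraction.

Suppose a tame complex has a subcomplex, spanned by basis vectors, such that both it and the quotient have tame contractions. Their direct sum $\eta$ satisfies $\partial\eta+\eta\partial=1+\nu$ with $\nu^2=0$, so $(1+\nu)\eta$ contracts the whole complex. Consequently, if a square of tame chain maps commutes up to tame homotopy and its vertical maps are tame equivalences, it induces a tame equivalence of cones.

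**Lemma 8.** *Let $E$ and $\psi:C\to E$ be tame. There is a sparse complex $E'\supseteq C$ of dimension $2^{O(r)}(n+\dim E)$, and a tame equivalence $E\to E'$ whose composition with $\psi$ is tamely homotopic to the inclusion.*

*Proof.* Passing to the mapping cylinder, we may assume that $C$ is spanned by basis vectors of $E$. We attach the remaining basis vectors in increasing order of degree.

Suppose the part $F$ built so far has a tame equivalence $f:F\to F'$, where $F'$ is sparse and $f$ fixes $C$. For each basis vector $\sigma$ of the next degree, apply Lemma 9 below to the cycle $f\partial\sigma$. We obtain sparse maps $a_\sigma:A_\sigma\to F'$, with $\dim A_\sigma=2^{O(r)}$.

By tameness, each basis vector of $F'$ is touched by $2^{O(r)}$ of these maps. Colour the $\sigma$ with $m=2^{O(r)}$ colours so that maps of the same colour touch disjoint sets. Map each $A_\sigma$ into $F'\otimes I_m$ at the vertex given by its colour, and take the cone. The result is sparse, and we identify $C$ with $C\otimes0$.

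The maps $f\otimes0$ and $\sigma\mapsto1_\sigma$ are tame equivalences. They commute with the attaching maps up to the tame homotopy that sends $\sigma$ to $f\partial\sigma$ tensored with the path from $0$ to its colour. The cones are therefore tamely equivalent. There are $O(1)$ such steps. ∎

**Lemma 9.** *Let $z$ be a cycle of weight $s$ in a sparse complex $F$. There is a sparse complex $A$ of dimension $(s+2)^{O(1)}$ whose homology is one-dimensional, generated by a cycle $1_A$. There is also a sparse chain map $a:A\to F$ with $a(1_A)=z$, whose image lies below the support of $z$.*

*Proof.* The case $z=0$ is trivial. Otherwise, number the support of $z$ by $1,\dots,s$. Let $F_z$ be the subcomplex spanned by the basis vectors below this support. For such a vector $\sigma$, let $N(\sigma)\subseteq[s]$ be the set of support elements above it.

These sets have bounded size, and each element lies in boundedly many of them. Colour $[s]$ with $\chi=O(1)$ colours so that no $N(\sigma)$ repeats a colour.

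For $1\le m\le s$, let $Y_m\subseteq\prod_{v=1}^s[0,\min(m,v)]$ be the cubical complex of points $y$ satisfying two conditions:

- The support of $y$ lies in some $N(\sigma)$.
- Some coordinate $y_v$ equals its maximum $\min(m,v)$.

Each $Y_m$ has bounded dimension and bounded degree, and has $(s+2)^{O(1)}$ cells. Subdividing the last edge of each axis $v>m$ gives a sparse chain map $Y_m\to Y_{m+1}$.

Adding the coordinates of each colour gives a cellular map $Y_s\to[0,s]^\chi$. This map is also sparse. Indeed, some coordinate of the image of a cell equals the label $v$ of an element of its support. That leaves $O(1)$ choices for the support, and the support and image determine the cell.

Let $Y$ be the mapping telescope of
$$Y_1\to\dots\to Y_s\to[0,s]^\chi .$$
It is sparse and has the homology of a point.

Grade the transpose $F_z^T$ so that the support of $z$ is in degree $0$. Pairing with $z$ is then an augmentation. Assign to $\sigma$ the subcomplex
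$$\{y\in Y_1:\operatorname{supp}y\subseteq N(\sigma)\}.$$
This is a union of cubes sharing a vertex and is contractible. These subcomplexes shrink along the boundary map of $F_z^T$.

By induction on degree, there is an augmentation-preserving chain map $F_z^T\to Y_1\subseteq Y$ that sends each $\sigma$ into its assigned subcomplex. It is sparse, because these subcomplexes have bounded size and bounded overlap. Transposing gives $A=Y^T$ and the map $a$, with $1_A$ the augmentation of $Y$. ∎
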